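\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\rat}{\mathsf{Rat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\baselineskip=16pt

\title[Counting critical points in model reduction]{Counting critical points in multivariable $\CH_2$ model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

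\begin{abstract}
We count the complex critical points of the problem of best $\CH_2$ approximation of a general linear system of order $N$ by systems of order $n$. The count was known for one input and one output. We determine it in all orders when there is one input and any number of outputs, and in orders $n=1$ and $n=N-1$ for any numbers of inputs and outputs. The answers are values of a single formula, which we show to be a lower bound in every case.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m$ and $p$. Let $\rat_N$ be the space of complex linear systems of order $N$ with $m$ inputs and $p$ outputs, that is, of $p\times m$ rational matrices
$$G(s)=C(sI-A)^{-1}B$$
of McMillan degree $N$. It is the quotient of the set of minimal triples $(A,B,C)$ by $\mathrm{GL}_N$, and is a smooth irreducible variety of dimension $N(m+p)$. A general point has the form
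\begin{equation}\label{eq:modal}
G(s)=\sum_{j=1}^N \frac{c_j\,b_j^T}{s+\mu_j},\qquad b_j\in\BC^m,\ \ c_j\in \BC^p,
\end{equation}
with distinct $\mu_j$. For matrices or vectors of equal size we write $X\cdot Y=\tr(X^TY)$, without conjugation. If no pole of $F$ is the negative of a pole of $G$, we set
$$\langle F,G\rangle=\sum_{\lambda \text{ pole of } G}\Res_{s=\lambda}F(-s)\cdot G(s).$$
This pairing is symmetric, and
\begin{equation}\label{eq:kernel}
\left\langle F,\frac{X}{s+\sigma}\right\rangle=F(\sigma)\cdot X.
\end{equation}
On real systems which are stable (all poles lie in the open left half plane), it is the inner product of the Hardy space $\CH_2$.

Given a real stable $G$ of order $N$ and an integer $1\le n<N$, the $\CH_2$ model reduction problem asks for the minimum of
$$J(\wh G)=\langle G-\wh G,\,G-\wh G\rangle$$
over real stable $\wh G$ of order $n$. The function $J$ is rational, and we are interested in the number of its complex critical points. This number is the algebraic degree of the problem, and bounds the number of candidates for the minimum.

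We assume throughout that no two poles of $G$, equal or not, add up to zero. We regard $J$ as a regular function on the open set of $\wh G\in\rat_n$ such that $\lambda+\lambda'\ne0$ whenever $\lambda$ is a pole of $\wh G$ and $\lambda'$ is a pole of $\wh G$ or of $G$. For scalar systems, the critical points were recently counted by Lagauw, Kayser and De Moor.

\begin{theorem*}[\cite{lkd}]
Let $m=p=1$. For general $G\in\rat_N$, the number of critical points of order $n$ is
$$\sum_{j=0}^n\binom{N-n-1+j}{j}2^j.$$
\end{theorem*}

Their proof applies the Thom--Porteous formula to Walsh's divisibility condition, which is linear in all unknowns except the denominator of $\wh G$. With several outputs, the usual optimality conditions are no longer linear in the numerator. Our first result settles this case.

\begin{theorem}\label{thm:simo}
Let $m=1$ and $p\ge2$, or $p=1$ and $m\ge 2$. For general $G\in\rat_N$, the function $J$ has exactly
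\begin{equation}\label{eq:three}
\sum_{j=0}^n\binom{N-n-1+j}{j}3^j
\end{equation}
critical points of order $n$, and all of them are nondegenerate.
\end{theorem}

\begin{remark}
The count does not depend on the number of outputs once there are at least two. By stacking the entries of a matrix into a column, it also gives the number of critical points when a general matrix function with a common scalar denominator of degree $N$ is approximated by one with a common denominator of degree $n$. The numbers \eqref{eq:three} also occur in a different problem, as Euclidean distance degrees of scalar Hankel matrices for a generic quadratic form \cite{oss}.
\end{remark}

We next allow $m$ and $p$ to be arbitrary. The Gramians of a minimal triple $(\wh A,\wh B,\wh C)$ are the symmetric matrices defined by
$$\wh A\wh P+\wh P\wh A^T+\wh B\wh B^T=0,\qquad \wh A^T\wh Q+\wh Q\wh A+\wh C^T\wh C=0.$$
We call $\wh G$ {\it admissible} if both are invertible. Real stable systems are admissible, their Gramians being positive definite. Over $\BC$ some such condition is needed: if $m,p\ge N+2$, any $cb^T/(s+\sigma)$ with $b$ and $c$ isotropic and orthogonal to all the $b_j$ and $c_j$ respectively is a critical point.

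\begin{theorem}\label{thm:mimo}
Let $r=\min(m,p)$, and let $G\in\rat_N$ be general.
\begin{enumerate}
\item[(i)] If $r\ge2$, there are exactly $(5^N-1)/4$ admissible critical points of order $N-1$.
\item[(ii)] The number of admissible critical points of order $1$ is
$$\begin{cases}
2N^2-N&\text{if } N\le r,\\
(4r-1)N-2r^2&\text{if } N\ge r \text{ and } m\ne p,\\
(4r-2)N-2r^2+r&\text{if } N\ge r\text{ and } m=p.
\end{cases}$$
\end{enumerate}
All of these critical points are nondegenerate.
\end{theorem}

The counts above have a common expression. For $k\ge0$, set
$$a_k=\begin{cases}4k+1&\text{if } k<r,\\ 4r-1&\text{if } k\ge r \text{ and } m\ne p,\\ 4r-2&\text{if } k\ge r\text{ and } m=p,\end{cases}$$
and define
\begin{equation}\label{eq:S}
\sS(N,n)=h_n(a_0,a_1,\dots,a_{N-n}),
\end{equation}
where $h_n$ is the complete homogeneous symmetric polynomial. The scalar count is $h_n(1,2,\dots,2)$, the count in Theorem \ref{thm:simo} is $h_n(1,3,\dots,3)$, and those in Theorem \ref{thm:mimo} are $h_{N-1}(1,5)$ and $a_0+\dots+a_{N-1}$.

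\begin{theorem}\label{thm:lower}
For all $m,p,N,n$, a general $G\in\rat_N$ has at least $\sS(N,n)$ nondegenerate admissible critical points of order $n$.
\end{theorem}

In Sections \ref{sec:equations} and \ref{sec:numbers} we bound the number of critical points from above by intersection numbers, which could a priori include spurious solutions. Theorem \ref{thm:lower}, proved in Section \ref{sec:enumerativity}, shows that these bounds are attained. We also obtain the following statement for systems which need not be general.

\begin{corollary}\label{cor}
For every $G$, the numbers in Theorems \ref{thm:simo} and \ref{thm:mimo} bound the number of isolated admissible critical points. If $G$ is real and stable with $N$ distinct real poles, then in the situations of Theorem \ref{thm:simo} and Theorem \ref{thm:mimo}(i) the real stable critical points are finite in number and obey the same bounds.
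\end{corollary}

\begin{remark}
Thus $\sS(N,n)$ is the exact count whenever one of $m$, $p$, $n$, $N-n$ equals $1$. We do not determine the count when all four are at least $2$. A different formula is needed there: Proposition \ref{prop:strict} shows that the inequality of Theorem \ref{thm:lower} can be strict.
\end{remark}

\begin{remark}
The critical equations are due to Meier and Luenberger \cite{ml} for scalar systems and to Wilson \cite{w} in general. They were recast as projection equations by Hyland and Bernstein \cite{hb}, and they underlie the iterative rational Krylov algorithm \cite{gab}. Generic finiteness results go back to Baratchart \cite{b}. For scalar systems and $n=N-1$, the bound $2^N-1$ was found by Hanzon, Maciejowski and Chou \cite{hmc}; Theorem \ref{thm:mimo}(i) is its multivariable counterpart. We know of no earlier exact count with more than one input or output.
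\end{remark}

\section{The critical equations}\label{sec:equations}

Transposition exchanges $m$ and $p$ and preserves $J$, so from now on $m\le p$. If $G$ is given by \eqref{eq:modal} and $A=-\diag(\mu_j)$, its Gramians are
$$P_{jk}=K_{jk}\,b_j\cdot b_k,\qquad Q_{jk}=K_{jk}\,c_j\cdot c_k,\qquad\text{where}\quad K_{jk}=\frac1{\mu_j+\mu_k}.$$
We call such a system {\it regular} if all principal minors of $P$ and $Q$ are nonzero. Real stable systems with $N$ distinct real poles are regular, since $P$ and $Q$ are then positive definite. Hence a general system is regular. The principal minors of $K$ are nonzero by Cauchy's formula, and so are those of $K^{-1}$ by Jacobi's identity.

\subsection{One input}
Let $m=1$ and normalize $b_j=1$. A point of $\rat_n$ is uniquely $f/q$, where $q$ is monic of degree $n$ and $f$ is a vector of polynomials of degree less than $n$. We write $\tilde q(s)=q(-s)$. For polynomials $q$ and $g$, define $v(q,g)\in\BC^N$ by
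\begin{equation}\label{eq:v}
\big(Q\,v(q,g)\big)_j=\frac{g(\mu_j^2)\,q(\mu_j)^2}{\mu_j\prod_{k\ne j}(\mu_j^2-\mu_k^2)}.
\end{equation}

\begin{proposition}\label{prop:cubic}
Let $G$ be regular. A critical point $f/q$ is determined by $q$, and there is a polynomial $g$ of degree less than $N-n$ such that
\begin{equation}\label{eq:cubic}
q(-\mu_j)=q(\mu_j)\,v_j(q,g),\qquad 1\le j\le N.
\end{equation}
\end{proposition}

\begin{proof}
We begin with the classical elimination of the numerator, cf. \cite{bow}. On the domain of $J$, the polynomials $q$ and $\tilde q$ are coprime and $q(\mu_j)\ne0$. Set
$$v_j=\frac{q(-\mu_j)}{q(\mu_j)},\qquad R=\sum_j\frac{v_jc_j}{s+\mu_j},\qquad \wh G_q=G-\frac{\tilde q}{q}R.$$
The function $qG-\tilde qR$ has no poles, so $\wh G_q$ lies in the vector space $V_q=\{f/q:\deg f<n\}$. The error $G-\wh G_q$ is orthogonal to $V_q$, because $R(-s)\cdot f(s)/\tilde q(s)$ is regular at the roots of $q$. The pairing on $V_q$ is nondegenerate, since $\tilde q$ is invertible modulo $q$. Hence $\wh G_q$ is the only critical point of $J$ on $V_q$. It follows that a critical point on $\rat_n$ has the form $\wh G_q$, where $q$ is a critical point of
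$$J(\wh G_q)=\langle R,R\rangle=v^TQv.$$

A variation $\dot q$ of degree less than $n$ gives
$$\dot v_j=\frac{\omega(\mu_j)}{q(\mu_j)^2},\qquad \omega(s)=\dot q(-s)q(s)-q(-s)\dot q(s).$$
The map $\dot q\mapsto\omega$ is injective by coprimality. Its image is therefore the whole $n$-dimensional space of odd polynomials of degree less than $2n$. So $q$ is critical exactly when
$$\sum_j\frac{\mu_j\,(Qv)_j}{q(\mu_j)^2}\,\mu_j^{2i}=0,\qquad 0\le i<n.$$
The $\mu_j^2$ are distinct. By Lagrange interpolation, the vectors orthogonal to $(\mu_j^{2i})_j$ for all $i<n$ are those with entries $g(\mu_j^2)/\prod_{k\ne j}(\mu_j^2-\mu_k^2)$, where $\deg g<N-n$. Thus $v=v(q,g)$ for such a $g$.
\end{proof}

\subsection{Reduction by one}
Let $m$ and $p$ be arbitrary. Consider the equations
\begin{equation}\label{eq:xyz}
y_jz_j=(Qx)_j,\qquad z_jx_j=(Py)_j,\qquad x_jy_j=(K^{-1}z)_j
\end{equation}
for $1\le j\le N$, in unknowns $x,y,z\in\BC^N$.

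\begin{proposition}\label{prop:xyz}
Let $G$ be regular. Each admissible critical point of order $N-1$ gives four nonzero solutions of \eqref{eq:xyz}, and is determined by any one of them.
\end{proposition}

\begin{proof}
Define $N\times n$ matrices $P_\times$ and $Q_\times$ by
$$AP_\times+P_\times\wh A^T+B\wh B^T=0,\qquad A^TQ_\times+Q_\times\wh A+C^T\wh C=0.$$
By Wilson's formulas \cite{w, vga}, the gradients of $J$ with respect to $\wh A$, $\wh B$ and $\wh C$ are
$$2(\wh Q\wh P-Q_\times^TP_\times),\qquad 2(\wh Q\wh B-Q_\times^TB),\qquad 2(\wh C\wh P-CP_\times).$$
These are identities of rational functions, so they hold over $\BC$.

We pass to the projection form of \cite{hb}. Put $V=P_\times\wh P^{-1}$ and $W=Q_\times\wh Q^{-1}$. At a critical point,
$$W^TV=I,\qquad \wh B=W^TB,\qquad \wh C=CV.$$
Let $B_\perp=B-V\wh B$, so that $W^TB_\perp=0$. The equations defining $P_\times$ and $\wh P$ give
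$$(AV-V\wh A)\wh P=-B_\perp\wh B^T.$$
This shows that $\wh A=W^TAV$, and that $\Pi=V\wh PV^T$ satisfies
$$A\Pi+\Pi A^T=B_\perp B_\perp^T-BB^T.$$
The columns of $B_\perp$ lie in the line $\ker W^T$, so $B_\perp B_\perp^T=xx^T$ for some $x\in\ker W^T$. The same argument applies to $\Pi'=W\wh QW^T$ and produces $y\in \ker V^T$. Solving the Lyapunov equations, we find
$$(P-\Pi)_{jk}=K_{jk}x_jx_k,\qquad (Q-\Pi')_{jk}=K_{jk}y_jy_k.$$
With $z_j=\sum_kK_{jk}x_ky_k$, the relations $\Pi y=0$ and $\Pi'x=0$ become \eqref{eq:xyz}.

Both $x$ and $y$ are nonzero, since $P,Q$ are invertible and $\Pi,\Pi'$ are not. Changing their signs gives four solutions. Any of them determines $\Pi$ and $\Pi'$, hence the images of $V$ and $W$. Since $W^TV=I$, these images determine $\wh G=CV(sI-W^TAV)^{-1}W^TB$.
\end{proof}

\subsection{Models of order one}
For a holomorphic $p\times m$ matrix function $M(\sigma)$, consider
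\begin{equation}\label{eq:j}
j_M(X,\sigma)=\frac{X\cdot X}{2\sigma}-2X\cdot M(\sigma),
\end{equation}
defined for $\sigma\ne0$ and for matrices $X$ of rank one with $X\cdot X\ne0$. The last condition says that $X/(s+\sigma)$ is admissible. By \eqref{eq:kernel}, the function $J(X/(s+\sigma))$ differs from $j_G$ by a constant.

\begin{lemma}\label{lem:eigen}
At a critical point of $j_M$ we have $X=2\sigma M\beta\beta^T$, where $\beta\cdot\beta=1$ and $M^TM\beta=z\beta$ with $z\ne0$.

Conversely, let $z(\sigma)$ be a simple nonzero eigenvalue of $M^TM$ near $\sigma_0\ne0$, and define $X$ by this formula. Then $(X,\sigma_0)$ is a critical point of $j_M$ if and only if $\sigma_0$ is a critical point of $\sigma z(\sigma)$, and one is nondegenerate if and only if the other is.
\end{lemma}

\begin{proof}
Write $X=2\sigma y\,\gamma\beta^T$ with $\beta\cdot\beta=\gamma\cdot\gamma=1$ and $y\ne0$. The derivative in $X$ vanishes exactly when $M\beta=y\gamma$ and $M^T\gamma=y\beta$. This gives the first claim, with $z=y^2$.

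For the converse, an eigenvector for a simple eigenvalue of a symmetric matrix is not isotropic, so $\beta$ and $\gamma$ exist. In orthonormal bases starting with $\gamma$ and $\beta$ we have $M=(y)\oplus M'$. In the chart $X=2\sigma x(\gamma+u)(\beta+v)^T$, with $u\perp\gamma$ and $v\perp\beta$,
$$j_M=2\sigma\left[-y^2+(x-y)^2+y^2(u\cdot u+v\cdot v)-2y\,u^TM'v+\cdots\right].$$
The quadratic part is nondegenerate, since $y^2$ is nonzero and is not an eigenvalue of $M'^TM'$. We may therefore eliminate $X$, which leaves the function $-2\sigma z(\sigma)$.
\end{proof}

\section{Intersection numbers}\label{sec:numbers}

We now prove the upper bounds. In the first two cases, solutions at infinity are ruled out by the same observation: if $L$ is a matrix with nonzero principal minors, then
\begin{equation}\label{eq:minors}
v_j\,(Lv)_j=0\ \text{ for all } j\quad\Longrightarrow\quad v=0.
\end{equation}
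Indeed, a nonzero $v$ would give a kernel vector of the principal submatrix indexed by its support.

\subsection{The count of Theorem \ref{thm:simo}}\label{sec:simo}
Let $m=1$ and let $G$ be regular. The equations \eqref{eq:cubic} are linear in $g$, so we can treat them as a degeneracy locus, as is done for Walsh's equation in \cite{lkd}.

Let $\BP^n$ be the space of nonzero polynomials $q$ of degree at most $n$, up to scale, and set
$$\CV=\CO(-1)\oplus\CO(-3)^{\oplus(N-n)}.$$
The formula
$$(t,g)\mapsto\big(t\,q(-\mu_j)-q(\mu_j)\,v_j(q,g)\big)_{1\le j\le N}$$
defines a morphism $\CV\to\CO^{\oplus N}$. It induces a section of $\CO_{\BP(\CV)}(1)^{\oplus N}$ on the $N$-dimensional bundle $\BP(\CV)$ of lines in $\CV$. Let $Z$ be its zero scheme. By Proposition \ref{prop:cubic}, the critical points of $J$ inject into $Z$.

\begin{lemma}
The scheme $Z$ is finite.
\end{lemma}

\begin{proof}
Suppose that $t=0$ at a point of $Z$, and write $v=v(q,g)$. Then $q(\mu_j)v_j=0$, so \eqref{eq:v} gives $v_j(Qv)_j=0$ for all $j$. By \eqref{eq:minors}, $v=0$. Since $q$ vanishes at no more than $n$ of the $\mu_j$, the polynomial $g$ has at least $N-n$ roots. Hence $g=0$, which is impossible as $(t,g)\ne0$. Nor can we have $g=0$ and $t\ne0$, for then $q$ would have $N$ roots.

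Thus $Z$ is a complete subscheme of the total space of $\CO(-2)^{\oplus (N-n)}$ which avoids the zero section. Every complete curve in this total space lies in the zero section, so $Z$ is finite.
\end{proof}

The length of $Z$ is now an Euler number. With $H$ the hyperplane class, it equals
$$\int_{\BP(\CV)}c_1\big(\CO_{\BP(\CV)}(1)\big)^N=\int_{\BP^n}\frac1{(1-H)(1-3H)^{N-n}}.$$
This is the number \eqref{eq:three}, which therefore bounds the number of critical points for every regular $G$.

\subsection{The count in order $N-1$}\label{sec:five}

\begin{lemma}
Replace $Q$, $P$, $K^{-1}$ in \eqref{eq:xyz} by any three matrices with nonzero principal minors. Then the system has exactly $5^N$ solutions, counted with multiplicity.
\end{lemma}

\begin{proof}
We first bound the solutions. The constants below are locally uniform in the three matrices. Let $T=\max_j|x_jy_jz_j|$. Since
$$x_jy_jz_j=x_j(Qx)_j=y_j(Py)_j=z_j(K^{-1}z)_j,$$
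homogeneity and \eqref{eq:minors} give $\|x\|,\|y\|,\|z\|\le C_1\sqrt T$. Suppose that $T>0$, and let $j$ attain the maximum. Then
$$T=|x_j|\,|(Qx)_j|\le C_2|x_j|\sqrt T,$$
and likewise for $y_j$ and $z_j$. Multiplying the three inequalities gives $T^3\le C_2^3\,T^{5/2}$. So $T$ is bounded, and with it the solution.

The solution sets are therefore compact, hence finite, and their total multiplicity is locally constant in the matrices. The space of allowed triples is the complement of a hypersurface in a vector space, so it is connected. For three identity matrices, the system is a product of $N$ copies of
$$yz=x,\qquad zx=y,\qquad xy=z.$$
This has five solutions, all simple: the origin, and the four triples of signs with product $1$.
\end{proof}

One of the $5^N$ solutions is zero. By Proposition \ref{prop:xyz}, a regular $G$ has at most $(5^N-1)/4$ admissible critical points of order $N-1$.

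\subsection{The count in order one}\label{sec:one}
Let $G$ be general. By the proof of Lemma \ref{lem:eigen}, the columns and rows of a critical $X$ lie in the spans of the $c_j$ and of the $b_j$. If $N<m$, these spans are nondegenerate of dimension $N$, and we may replace both $m$ and $p$ by $N$. We therefore assume $m\le N$.

We first discard two sets of $p\times m$ matrices $M$, each of codimension at least two.

The first consists of those $M$ for which $M^TM$ has a multiple nonzero eigenvalue $y^2$ with an eigenvector $\beta$ satisfying $\beta\cdot\beta=1$. In the notation of Lemma \ref{lem:eigen}, $M=y\gamma\beta^T\oplus M'$, where $y^2$ is an eigenvalue of $M'^TM'$. The data $(\beta,\gamma,M')$ depend on $mp-1$ parameters and leave finitely many choices for $y$. For fixed $M$, the vector $\beta$ moves in a positive-dimensional family. So the codimension is at least two.

The second set, for $m=p$, consists of those $M$ for which $0$ is a multiple eigenvalue of $M^TM$. It is a proper closed subset of the irreducible hypersurface $\det M=0$.

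For each $\sigma$ which is not a pole, the linear map $(c_j)\mapsto G(\sigma)$ is surjective. Hence for general $G$, no value $G(\sigma)$ lies in either set.

Let $\Gamma\to\BP^1$ be the smooth projective model, possibly disconnected, of the $m$-sheeted cover
$$\det\big(z-G(\sigma)^TG(\sigma)\big)=0.$$
By Lemma \ref{lem:eigen}, the admissible critical points give distinct zeros of
$$\varphi=\frac{d(\sigma z)}{d\sigma}$$
on $\Gamma$, with $\sigma\ne\infty$ and $z\ne0$. We examine the divisor of $\varphi$.

Over $\sigma=\infty$ there are $m$ branches $z\sim\zeta_i\sigma^{-2}$, where the $\zeta_i$ are the distinct nonzero eigenvalues of $(CB)^TCB$. On each of them $\varphi$ has a double zero. In particular, $\varphi$ does not vanish identically on any component.

At $\sigma=-\mu_j$, the minors of $G$ have at most simple poles. By the Cauchy--Binet formula, the coefficients of the characteristic polynomial of $G^TG$ have at most double poles, and the trace has exactly a double pole. So one branch of $z$ has a double pole and the others are bounded. This gives $N$ triple poles of $\varphi$.

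Every other pole of $\varphi$ is a ramification point, and at a point of index $e$ it has order at most $e-1$. The sum of the numbers $e-1$ is at most the degree in $\sigma$ of the discriminant of
$$\prod_j(\sigma+\mu_j)^2\cdot\det\big(z-G^TG\big).$$
From the behavior at infinity, this degree is $2N(2m-2)-2m(m-1)$.

The number of zeros of $\varphi$ with $\sigma\ne\infty$ is therefore at most
$$3N+4N(m-1)-2m(m-1)-2m=(4m-1)N-2m^2.$$
If $m=p$, then $\det G$ has $N-m$ simple zeros away from the poles and infinity, as one checks on a diagonal system. At each of them one branch of $z$ vanishes to order two. These give $N-m$ zeros of $\varphi$ with $z=0$, which we subtract. We obtain the numbers in Theorem \ref{thm:mimo}(ii) as upper bounds.

\section{Enumerativity}\label{sec:enumerativity}

To prove Theorem \ref{thm:lower}, we build $G$ one pole at a time, placing each new pole much closer to the origin than the earlier ones. The critical points we construct follow the recursion
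\begin{equation}\label{eq:recursion}
\sS(N,n)=\sS(N-1,n)+a_{N-n}\,\sS(N-1,n-1),
\end{equation}
which determines \eqref{eq:S} from $\sS(0,0)=1$. Here we allow $0\le n\le N$, and set $\sS(N,n)=0$ otherwise.

Nondegenerate critical points persist under small perturbations. Moreover, a constructible condition which holds on a nonempty Euclidean open subset of an irreducible variety holds at the general point. It therefore suffices to construct one system with the required critical points. We will use this principle several times.

\subsection{The local count}
Let $\CD_k$ be the smooth irreducible variety of $p\times m$ matrices of rank $\min(k,r)$. For a matrix $D$ and for $Y\in\CD_1$, let $j_{D,Y}$ be the function \eqref{eq:j} associated with
$$M(\sigma)=D+\frac{Y}{\sigma+1},\qquad \sigma\ne-1.$$
To a critical point $(X,\sigma)$ of $j_{D,Y}$ we attach the matrix
$$D'=D+Y-X/\sigma.$$

\begin{lemma}\label{lem:local}
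Let $U\subset\CD_k$ be a nonempty Zariski open set. For general $(D,Y)\in\CD_k\times\CD_1$, the function $j_{D,Y}$ has at least $a_k$ nondegenerate critical points with $D'\in U$.
\end{lemma}

\begin{proof}
If $k=0$, then $D=0$ and $\sigma z=(Y\cdot Y)\,\sigma/(\sigma+1)^2$. By Lemma \ref{lem:eigen}, $(Y,1)$ is a nondegenerate critical point, and $D'=0$. Assume now that $\ell=\min(k,r)\ge1$.

{\it Step 1: the number of critical points.} Write $Y=\kappa\,cb^T$ and $\sigma+1=\kappa w$, so that $M=D+cb^T/w$. The matrix $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ is a rank two perturbation of the corresponding matrix for $D$. Comparing characteristic polynomials gives
$$\frac{\det(z-M^TM)}{\det(z-D^TD)}=\frac{(w-\theta(z))^2-\Delta(z)}{w^2},$$
where
\begin{align*}
\theta(z)&=c^TD(z-D^TD)^{-1}b,\\
\Delta(z)&=z\,\big(c^T(z-DD^T)^{-1}c\big)\big(b^T(z-D^TD)^{-1}b\big).
\end{align*}
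Take $D=\diag(d_1,\dots,d_\ell,0,\dots,0)$ with the $z_i=d_i^2$ distinct and nonzero, and take $b,c$ general. Then $\theta=\sum_{i\le\ell} d_ib_ic_i/(z-z_i)$ and
$$\Delta=z\left(\sum_{i\le\ell}\frac{c_i^2}{z-z_i}+\sum_{i>\ell}\frac{c_i^2}{z}\right)\left(\sum_{i\le\ell}\frac{b_i^2}{z-z_i}+\sum_{i>\ell}\frac{b_i^2}{z}\right),$$
where $b_i,c_i$ now denote coordinates. Let $\nu\in\{0,1,2\}$ count how many of $m,p$ exceed $\ell$. The function $\Delta$ has double poles at the $z_i$, order $1-\nu$ at $0$, a simple zero at $\infty$, and $2\ell-2+\nu$ further simple zeros.

Let $\Sigma$ be the smooth projective model of $(w-\theta)^2=\Delta$. It is an irreducible double cover of the $z$-line, independent of $\kappa$. We list the poles of
$$\psi=\frac{d(zw)}{dz}$$
on $\Sigma$.
\begin{itemize}
\item At $z_i$, the residues of $\theta$ and $\sqrt\Delta$ agree up to sign. So $w$ has a simple pole on one sheet and is regular on the other. This gives $\ell$ double poles of $\psi$.
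\item There is a simple pole at each of the $2\ell-2+\nu$ branch points other than $0$ and $\infty$.
\item Over $z=0$ there is a simple pole if $\nu=2$, and no pole otherwise.
\item Over $z=\infty$ there is no pole, as $zw=O(z^{1/2})$.
\end{itemize}
The degree of $\psi$ is thus $4\ell-2$, $4\ell-1$ or $4\ell+1$, for $\nu=0,1,2$ respectively. In every case it equals $a_k$.

We have $d(\sigma z)=(\kappa\psi-1)\,dz$. For general $\kappa$, the fiber $\psi=1/\kappa$ consists of $a_k$ reduced points and avoids any given finite subset of $\Sigma$. We may therefore assume that at these points $w$, $z$, $z-z_i$, $\Delta$ and $dw/dz$ are finite and nonzero. Then $z$ is a simple nonzero eigenvalue of $M^TM$, and $\sigma$ is a local coordinate. On the fiber, $\sigma+1=w/\psi$. This function is nonconstant on $\Sigma$, since it vanishes at the double poles of $\psi$, so we may also assume $\sigma\ne0,1$. Lemma \ref{lem:eigen} now gives $a_k$ distinct nondegenerate critical points with $\sigma\ne 0,\pm1$.

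{\it Step 2: the matrices $D'$.} Let $I$ be the variety of quadruples $(D,Y,X,\sigma)$ such that $D\in\CD_k$, $Y\in\CD_1$, $\sigma\ne0,\pm1$, and $(X,\sigma)$ is critical for $j_{D,Y}$. We claim that $D'$ lies in $\CD_k$ everywhere on $I$, and in $U$ on a dense open subset.

At a point of $I$, choose orthonormal bases in which the only nonzero entry of $X$ is $X_{11}$. The critical equations are equivalent to
\begin{gather*}
X_{11}=\frac{4\sigma^2}{\sigma-1}D_{11},\qquad Y_{11}=\frac{(\sigma+1)^2}{\sigma-1}D_{11},\\
Y_{i1}=-(\sigma+1)D_{i1},\qquad Y_{1j}=-(\sigma+1)D_{1j}\qquad (i,j>1).
\end{gather*}
In particular $D_{11}\ne0$. Since $Y$ has rank one, $Y_{ij}=Y_{i1}Y_{1j}/Y_{11}$. Keeping $\sigma$ and the bases fixed, these formulas define a family of points of $I$, parametrized by $\{D\in\CD_k: D_{11}\ne0\}$ and passing through the given point. Along this family,
\begin{gather*}
D'_{11}=\sigma D_{11},\qquad D'_{i1}=-\sigma D_{i1},\qquad D'_{1j}=-\sigma D_{1j},\\
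D'_{ij}-\frac{D'_{i1}D'_{1j}}{D'_{11}}=D_{ij}-\frac{D_{i1}D_{1j}}{D_{11}}.
\end{gather*}
So $D\mapsto D'$ preserves the rank, and is an automorphism of the parameter space. This proves the claim.

The projection $I\to\CD_k\times\CD_1$ is a local isomorphism at the $a_k$ points found in Step 1. After a small perturbation of $(D,Y)$, all of them therefore satisfy $D'\in U$. The conclusion of the lemma then holds on a Euclidean open set, hence for general $(D,Y)$.
\end{proof}

\subsection{Adding a pole}
For $Y\in\CD_1$, set
$$G_\epsilon=G+\frac{\epsilon Y}{s+\epsilon},$$
and let $J_\epsilon$ be the corresponding error function. For brevity, we call a critical point {\it good} if it is nondegenerate and admissible. Note that our standing assumptions exclude poles at $s=0$.

\begin{lemma}\label{lem:glue}
Let $\wh G$ be a good critical point of order $n$ for $G$, and let $D=(G-\wh G)(0)$. The following hold for small $\epsilon>0$.
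\begin{enumerate}
\item[(i)] The system $G_\epsilon$ has a good critical point of order $n$ which tends to $\wh G$ as $\epsilon\to0$. Its error at $s=0$ tends to $D+Y$.
\item[(ii)] For each nondegenerate critical point $(X,\sigma)$ of $j_{D,Y}$, the system $G_\epsilon$ has a good critical point of order $n+1$ of the form
$$F_\epsilon+\frac{\epsilon X_\epsilon}{s+\epsilon\sigma_\epsilon},\qquad (F_\epsilon,X_\epsilon,\sigma_\epsilon)\to(\wh G,X,\sigma).$$
Its error at $s=0$ tends to $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $J_\epsilon(F)=J(F)-2\epsilon F(\epsilon)\cdot Y$ up to a constant. Part (i) follows from the implicit function theorem.

For (ii), addition $\rat_n\times\rat_1\dashrightarrow\rat_{n+1}$ is a local isomorphism where the poles of the summands are disjoint. So $(F,X,\sigma)$ are local coordinates for small $\epsilon\ne0$. With $E=G-F$, equation \eqref{eq:kernel} gives
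$$J_\epsilon\left(F+\frac{\epsilon X}{s+\epsilon\sigma}\right)=J(F)+\epsilon\,\Phi,$$
where
$$\Phi=2E(\epsilon)\cdot Y+\frac{Y\cdot Y}2+\frac{X\cdot X}{2\sigma}-2X\cdot\left(E(\epsilon\sigma)+\frac{Y}{\sigma+1}\right).$$
The function $\Phi$ is holomorphic at $\epsilon=0$. For $\epsilon=0$ and $F=\wh G$, it equals $j_{D,Y}$ up to a constant. For $\epsilon\ne0$ the critical equations are
$$d_FJ+\epsilon\,d_F\Phi=0,\qquad d_{X,\sigma}\Phi=0.$$
At $\epsilon=0$ their Jacobian is block triangular, with the Hessians of $J$ and $j_{D,Y}$ on the diagonal. The implicit function theorem gives a nondegenerate critical point. It lies in the domain of $J_\epsilon$ because $\sigma\ne0,-1$.

To check admissibility, write $X=\gamma\beta^T$ and realize the new summand by the triple $(-\epsilon\sigma,\sqrt\epsilon\,\beta^T,\sqrt\epsilon\,\gamma)$. The Gramians of the sum tend to
$$\wh P\oplus\frac{\beta\cdot\beta}{2\sigma},\qquad \wh Q\oplus\frac{\gamma\cdot\gamma}{2\sigma}.$$
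These are invertible, since $(\beta\cdot\beta)(\gamma\cdot\gamma)=X\cdot X\ne0$. The limits of the errors at $s=0$ are read off from the formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first choose nonempty Zariski open sets $U^i_k\subset\CD_k$, for $0\le i\le N$, by descending induction on $i$. Let $U^N_k=\CD_k$. Given the sets $U^i_k$, there is a dense open subset $\Omega^i_k\subset\CD_k\times\CD_1$ on which $D+Y\in U^i_{k+1}$ and on which Lemma \ref{lem:local} holds with $U=U^i_k$. Let $U^{i-1}_k$ be its projection to $\CD_k$.

Next we define finite lists $\mathcal L_i$ of pairs $(n,D)$ with $D\in U^i_{i-n}$, starting from the single pair $(0,0)$. Given $\mathcal L_{i-1}$, choose $Y_i\in\CD_1$ such that $(D,Y_i)\in\Omega^i_{i-1-n}$ for every entry $(n,D)$. This is possible because $\CD_1$ is irreducible. To form $\mathcal L_i$, replace each entry by $(n,D+Y_i)$ together with $a_{i-1-n}$ pairs $(n+1,D')$ from Lemma \ref{lem:local}. By \eqref{eq:recursion}, the list $\mathcal L_i$ has $\sS(i,n)$ entries with first coordinate $n$.

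We claim that for every $i$ and every $\rho>0$ there is a system $G_i\in\rat_i$ with distinct good critical points indexed by $\mathcal L_i$, such that the one indexed by $(n,D)$ has order $n$ and its error at $s=0$ is within $\rho$ of $D$.

For $i=0$, take $G_0=0$ and note that $\rat_0$ is a point. For the inductive step, the chosen critical points of $j_{D,Y_i}$ persist when $D$ is replaced by any nearby matrix, of whatever rank, and the matrices $D'$ vary continuously. Choose $G_{i-1}$ with a tolerance so small that they all persist, and that all the matrices $D+Y_i$ and $D'$ move by less than $\rho/2$. Set
$$G_i=G_{i-1}+\frac{\epsilon Y_i}{s+\epsilon}$$
with $\epsilon$ small, and apply Lemma \ref{lem:glue}. The resulting critical points are distinct. Indeed, those of type (ii) have a pole tending to $0$ and those of type (i) do not, while within each type the limits $\wh G$ or $(\wh G,X,\sigma)$ are different. This proves the claim, and the case $i=N$ proves the theorem.
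\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:simo} and \ref{thm:mimo}, and of Corollary \ref{cor}]
In each case, Section \ref{sec:numbers} shows that a general $G$ has at most $\sS(N,n)$ critical points of the kind being counted. Theorem \ref{thm:lower} supplies that many nondegenerate ones. This proves both theorems.

An isolated critical point of a holomorphic function gives at least one nearby critical point of every small perturbation. This proves the first part of the corollary. The second part follows from Sections \ref{sec:simo} and \ref{sec:five}, which only require $G$ to be regular.
\end{proof}

\subsection{Further critical points}
We end by showing that when $m$, $p$, $n$ and $N-n$ all exceed $1$, isotropic directions can produce critical points at an intermediate scale.

\begin{proposition}\label{prop:strict}
Let $m=p=2$ and $N\ge11$. A general system of order $N$ has more than $\sS(N,2)$ good critical points of order $2$.
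\end{proposition}

\begin{proof}
For general $(G,Y)\in\rat_{N-1}\times\CD_1$ and small $\epsilon$, the last step of the preceding construction gives $\sS(N,2)$ good critical points of $G_\epsilon$. Each of their poles either stays away from $0$ or has size $\epsilon$. We find two more, with a pole of size $\delta=\sqrt\epsilon$.

Let $e_\pm=(e_1\pm ie_2)/\sqrt2$, and write $E_{ab}=e_a^TEe_b$ for $a,b\in\{+,-\}$. Consider
$$\wh G=F+\frac{\lambda\,(e_++\delta\tau\eta\,e_-)(e_++\delta\tau\xi\,e_-)^T}{s+\delta\tau},\qquad F\in\rat_1,$$
with $\lambda,\tau\ne0$. Setting $E=G-F$, we obtain from \eqref{eq:kernel}
$$J_\epsilon(\wh G)=\Lambda(F,\lambda)+2\delta\,\Psi+O(\delta^2),$$
where
\begin{align*}
\Lambda&=J(F)-2\lambda E_{++}(0),\\
\Psi&=\tau\lambda\big(\lambda\xi\eta-\xi E_{+-}(0)-\eta E_{-+}(0)-E'_{++}(0)\big)-\lambda Y_{++}/\tau.
\end{align*}
As a function of $(\xi,\eta,\tau)$, $\Psi$ has two nondegenerate critical points provided that
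\begin{equation}\label{eq:open}
Y_{++}\ne0,\qquad \lambda E'_{++}(0)+E_{+-}(0)E_{-+}(0)\ne0.
\end{equation}
At these points $\lambda\xi=E_{-+}(0)$ and $\lambda\eta=E_{+-}(0)$. As in Lemma \ref{lem:glue}, a nondegenerate critical point of $\Lambda$ satisfying \eqref{eq:open} then gives two nondegenerate critical points of $J_\epsilon$. If $F=\gamma\beta^T/(s+\sigma)$, one Gramian tends to
$$\begin{pmatrix}\beta\cdot\beta/(2\sigma)&\beta\cdot e_+/\sigma\\ \beta\cdot e_+/\sigma&\xi\end{pmatrix},$$
and the other, up to scaling, to the same matrix with $\gamma,\eta$ in place of $\beta,\xi$. We require both limits to be invertible. All these conditions persist under perturbation, so it suffices to meet them for one $G$.

Since $N-1\ge10$, we can assign five poles to each column of $G$, and so prescribe its $2$-jet at $1$ and its $1$-jet at $0$. A small perturbation afterwards makes the order exactly $N-1$. Take
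$$G(s)\equiv\frac{e_+e_+^T}{s}+\left(\frac1{s+1}+(s-1)^2\right)e_1e_1^T\pmod{(s-1)^3}.$$
Take $G(0)$ and $G'(0)$ general subject to $G_{++}(0)=1/2$. Write
$$F=\frac{x(e_1+ue_2)(e_1+ve_2)^T}{s+\sigma}.$$
Then $\Lambda$ is critical at $(x,\sigma,u,v)=(1,1,0,0)$, $\lambda=1$. Its Hessian there is $\left(\begin{smallmatrix}\Theta&g\\g^T&0\end{smallmatrix}\right)$, where
$$\Theta=\begin{pmatrix}1&-1/2\\-1/2&-7/2\end{pmatrix}\oplus I_2,\qquad g=(1,-1,i,i)^T.$$
It is invertible, as $g^T\Theta^{-1}g=-16/15$. The remaining conditions hold because $Y$, $E_{+-}(0)$, $E_{-+}(0)$ and $E'_{++}(0)$ are general.
\end{proof}

\end{document}
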